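\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Conjugacy of automorphisms and commensurations of $F$]
{The conjugacy problem for automorphisms and commensurations of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the conjugacy problem in the automorphism group of Thompson's group $F$ and in the abstract commensurator of $F$. Both are groups of piecewise linear homeomorphisms of the real line that are periodic near infinity. In the commensurator, neither the period nor the asymptotic slope of a conjugating element is given in advance. The main step is to bound both of them effectively.
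\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ can be realised as the group of increasing piecewise linear homeomorphisms of $\R$ that have dyadic break points, have slopes which are powers of $2$, and are integer translations near $\pm\infty$. Its conjugacy problem was solved by Guba and Sapir \cite{GS}. Belk and Matucci \cite{BM} gave a solution that applies also to the groups $T$ and $V$, and Kassabov and Matucci \cite{KM} solved the simultaneous conjugacy problem in $F$.

The automorphisms of $F$ were determined by Brin \cite{Brin}. They are induced by the homeomorphisms $f$ of the same local form, increasing or decreasing, that satisfy $f(x+1)=f(x)\pm1$ near $\pm\infty$. The increasing ones form an extension of $F$ by $T\times T$, so $\Aut(F)$ is finitely presented.

Burillo, Matucci and Ventura \cite{BMV} solved the twisted conjugacy problem for $F$. Equivalently, one can decide whether two automorphisms of $F$ are conjugate by an \emph{inner} automorphism. They also constructed extensions of $F$ by free groups with unsolvable conjugacy problem. Assuming a conjecture about $T$, they showed that one can decide whether two inner automorphisms are conjugate in $\Aut(F)$. Their work leaves open the conjugacy problem for $\Aut(F)$ itself, and we know of no later solution. Our first result settles it.

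\medskip\noindent
{\bf Theorem A.} {\it The conjugacy problem in $\Aut(F)$ is solvable.}

\medskip
The abstract commensurator $\Comm(F)$ consists of the isomorphisms between finite index subgroups of $F$, two of them being identified if they agree on a subgroup of finite index. Burillo, Cleary and R\"over \cite{BCR} showed that it has a description like Brin's, except that the condition near each end becomes
$$f(x+p)=f(x)\pm q$$
for some positive integers $p$ and $q$. This group is not finitely generated, but each element has a finite description, and such descriptions are the input of our algorithm. Conjugacy in $\Comm(F)$ is coarser than in $\Aut(F)$. For instance, $x\mapsto x+1$ and $x\mapsto x+2$ are conjugate only in the larger group.

\medskip\noindent
{\bf Theorem B.} {\it There is an algorithm that decides whether two given elements of $\Comm(F)$ are conjugate.}

\medskip\noindent
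In both theorems a conjugating element, if there is one, can then be found by enumeration. The proofs are completed in Section \ref{sec:AB}.

The main difficulty in Theorem B comes from the maps whose \emph{rate} $q/p$ is not $1$. These have no counterpart in $F$, $T$ or $\Aut(F)$. It is easy to write down all piecewise linear conjugacies between two such maps near infinity. One must then decide whether a given conjugacy, with infinitely many break points, is periodic. Let $\cP$ be the group of increasing elements of $\Comm(F)$ that satisfy an identity $f(x+p)=f(x)+q$ on the whole line.

\medskip\noindent
{\bf Theorem C.} {\it Given $u,v\in\cP$ of the same rate $\lambda\neq1$, one can compute a finite, possibly empty, list $h_1,\dots,h_N\in\cP$ such that
$$\{h\in\cP\mid huh^{-1}=v\}=\{v^ih_j\mid i\in\Z,\ 1\le j\le N\}.$$}

\noindent
Theorem C is proved in Sections \ref{sec:periods} and \ref{sec:C}. We first show that the rate of a conjugator determines a period for it. We then show that if this rate has a large denominator, integer translates of the conjugator approximate a one-parameter family of piecewise linear maps with boundedly many break points. An exact family of this kind exists only when $u$ and $v$ are piecewise linearly conjugate to a dilation, and that case can be treated directly. The argument is similar in spirit to Cobham's theorem \cite{Cobham}, which we do not use.

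The remaining steps build on known techniques. Lemma \ref{stair} is the stair algorithm of \cite{KM}, see also \cite{BS}. Lemma \ref{interval} is the solution of the simultaneous conjugacy problem from \cite{KM}, with rational end points allowed and with the slopes there recorded. For maps without fixed points we pass to the circle of orbits, an idea due to Mather \cite{Mather} that is also used in \cite{BMV}. This leads to a conjugacy problem for tuples of circle maps, which we treat in Section \ref{sec:tuples}. Decreasing maps are handled by cutting the line at the unique fixed point. This was done for involutions by Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN}, and for twisted conjugacy in \cite{BMV}.

\section{Preliminaries on dyadic maps}\label{sec:prelim}

Maps act on the left. We put $\D=\Z[\frac12]$, $t(x)=x+1$ and $r(x)=-x$.

A homeomorphism between non-degenerate intervals is \emph{dyadic} if on each compact subinterval it is piecewise linear (PL) with finitely many break points, all in $\D$, and all its pieces have the form $x\mapsto\pm2^sx+d$ with $s\in\Z$ and $d\in\D$. We call $s$ the \emph{exponent} of the piece. A \emph{conjugator} from $f$ to $g$ is an increasing dyadic map $h$ with $hf=gh$. For tuples the equation is required for each entry. We use the following facts freely.
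\begin{itemize}
\item Any two compact intervals with end points in $\D$ are related by an increasing dyadic map, see \cite{CFP}.
\item Two increasing dyadic maps that meet at a common end point $x$ combine to a dyadic map if and only if $x\in\D$ or their exponents at $x$ agree. We call this the \emph{gluing condition}.
\item The boundary $\partial\Fix(f)$ of the fixed set of a dyadic map is a locally finite set of rationals. At any of its points outside $\D$, the map $f$ is affine with slope different from $1$.
\end{itemize}

To \emph{compute} a subset of $\Z^d$ means to write it as a finite union of cosets of subgroups. Products, intersections and projections of such sets can be computed by linear algebra over $\Z$. For rational $x,y$ put
$$\Sigma(x,y)=\{s\in\Z\mid y-2^sx\in\D\}.$$
This set is invariant under adding the order of $2$ modulo the odd part of the denominator of $x$, so it can be computed.

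\subsection{The groups}

An increasing map $f$ has \emph{period} $(p,q)$ on a ray or on $\R$ if $p,q$ are positive integers and $f(x+p)=f(x)+q$ there. Its \emph{rate} is then $q/p$. Rates are multiplicative under composition.

Let $\cC^+$ be the group of increasing dyadic maps $\R\to\R$ that have a period near $+\infty$ and a period near $-\infty$. Let $\cA^+$ be the subgroup of those with period $(1,1)$ near both ends. Put $\cC=\cC^+\rtimes\langle r\rangle$ and $\cA=\cA^+\rtimes\langle r\rangle$.

\begin{theorem}[\cite{Brin}, \cite{BCR}]\label{models}
Conjugation induces isomorphisms $\cA\cong\Aut(F)$ and $\cC\cong\Comm(F)$.
\end{theorem}

An element of $\cC$ is described by its periods, the rays on which they hold, and its pieces on a sufficiently large compact interval. From such data we can compute products, inverses and fixed sets, and we can test equality.

The group $\cP$ consists of the increasing dyadic maps that have a period on all of $\R$. Two elements of $\cP$ that agree on a ray are equal. Every $f\in\cC^+$ agrees near $\pm\infty$ with a unique $f_\pm\in\cP$.

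The maps of period $(1,1)$ form a group $\widetilde T$, and $\widetilde T/\langle t\rangle$ is Thompson's group $T$. By a theorem of Ghys and Sergiescu \cite{GhS}, every element of $T$ has rational rotation number. The same holds for increasing dyadic maps of $\R/p\Z$, since $[0,p]$ is a dyadic image of $[0,1]$.

\subsection{The stair algorithm}

\begin{lemma}\label{stair}
Let $u$ and $v$ be increasing dyadic homeomorphisms of $[\alpha,\beta)$ and $[\alpha',\beta')$ respectively, with no interior fixed points and with the same exponent $\mu$ at the left end point. Here $\beta$ and $\beta'$ may be infinite.
\begin{itemize}
\item[(1)] For each $s\in\Sigma(\alpha,\alpha')$ there is exactly one conjugator $h_s$ from $u$ to $v$ with exponent $s$ at $\alpha$, and there are no other conjugators. We have $vh_s=h_{s+\mu}$, and $h_s$ can be computed on any compact subinterval.
\item[(2)] Given rational interior points $x$ and $y$, the set of $s$ with $h_s(x)=y$ is finite and can be computed.
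\item[(3)] If $\beta,\beta'$ are finite and $u,v$ are dyadic on the closed intervals, one can decide whether $h_s$ is dyadic on $[\alpha,\beta]$.
\end{itemize}
If the exponents of $u$ and $v$ at the left end points differ, there is no conjugator.
\end{lemma}

\begin{proof}
A conjugator is affine near $\alpha$, which gives the last statement. We have $\mu\neq0$, and after inverting $u$ and $v$ we may assume that $\mu>0$.

(1) Near $\alpha$ a conjugator of exponent $s$ equals $\ell(x)=2^s(x-\alpha)+\alpha'$, which is dyadic exactly when $s\in\Sigma(\alpha,\alpha')$. On a compact subinterval the conjugator must then equal $v^n\ell u^{-n}$ for large $n$. Since $\ell u=v\ell$ near $\alpha$, this formula is independent of large $n$ and defines a conjugator.

(2) There are finitely many classes of $s$ modulo $\mu$. For each $s$ the sequence $h_{s+n\mu}(x)=v^nh_s(x)$, $n\in\Z$, increases strictly from $\alpha'$ to $\beta'$.

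(3) Choose an interior point $x$ such that $u$ is affine on $[x,\beta]$ and $v$ is affine on $[h_s(x),\beta']$. If $h_s$ is affine near $\beta$, then $h_s=v^{-n}h_su^n$ is affine on $[x,\beta)$. Conversely, suppose that $h_s$ is affine on $[x,u^2(x)]$. Then it is affine on each of the overlapping intervals $[u^n(x),u^{n+2}(x)]$, $n\ge0$, and hence on $[x,\beta)$. So it suffices to inspect $[x,u^2(x)]$.
\end{proof}

The lemma has a mirror image for right end points. In the algorithms below, whenever data that a conjugator would have to match do not correspond, we stop and report that there is no conjugator.

\section{Conjugacy of tuples on intervals and circles}\label{sec:tuples}

Let $\bff$ and $\bfg$ be finite tuples, of the same length, of increasing dyadic homeomorphisms of compact intervals $J$ and $J'$ with rational end points. We write $R(\bff,\bfg)\subseteq\Z^2$ for the set of pairs of exponents, at the left and right ends of $J$, of conjugators from $\bff$ to $\bfg$. The conjugators, if any, form a coset of the centraliser of $\bff$. Hence $R(\bff,\bfg)$ is empty or a coset of a subgroup.

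\begin{lemma}\label{interval}
The set $R(\bff,\bfg)$ can be computed.
\end{lemma}

\begin{proof}
Cut $J$ and $J'$ at the boundary points of the common fixed sets. A conjugator matches the pieces in order, and conjugators on the pieces can be combined subject only to the gluing condition. So we may assume that there is a single piece $J=[\alpha,\beta]$, and we write $J'=[\alpha',\beta']$.

If both tuples are trivial, then $R=\Sigma(\alpha,\alpha')\times\Sigma(\beta,\beta')$. Otherwise $\bff$ has no common fixed point in $(\alpha,\beta)$, so the orbit of each interior point accumulates at both ends. Some entry $f_i$ has exponent $\mu\ne0$ at $\alpha$. Let $\beta_1$ be its next fixed point.

Suppose first that the entries of $\bff$ commute. Then those of $\bfg$ must commute too. All entries of $\bff$ fix $\beta_1$, so $\beta_1=\beta$. Apply Lemma \ref{stair} to $f_i$ and $g_i$. The map $h_s$ is a conjugator from $\bff$ to $\bfg$ on $J$ if and only if $h_{s+\mu}=g_ih_s$ is one. Testing $|\mu|$ values of $s$ therefore determines $R$.

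Now suppose that some commutator $w(\bff)$ of two entries is non-trivial. It is the identity on a maximal interval $[\alpha,x]$, where $\alpha<x<\beta$. Every conjugator $h$ takes $x$ to the corresponding point for $w(\bfg)$. Thus we know $h$ at every point of the orbit of $x$. This orbit meets $(\alpha,\beta_1)$, so Lemma \ref{stair}(2) leaves finitely many possibilities for $h$ on an interval $[\alpha,\xi]$. Similarly there are finitely many on an interval $[\eta,\beta]$. Find a word $w_1$ with $w_1(\bff)(\xi)>\eta$. The identity $h=w_1(\bfg)\,h\,w_1(\bff)^{-1}$ now gives finitely many candidates on all of $J$, and we test each of them.
\end{proof}

\begin{proposition}\label{circle}
Let $u,v$ be increasing dyadic homeomorphisms of $\R$ with $u(x)>x$ and $v(x)>x$ for all $x$. Let $\bff$ and $\bfg$ be finite tuples of increasing dyadic homeomorphisms of $\R$ commuting with $u$ and $v$ respectively. Suppose that all these maps can be computed on compact intervals. Then one can decide whether there is a conjugator from $(u,\bff)$ to $(v,\bfg)$.
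\end{proposition}

\begin{proof}
An increasing dyadic map $[0,1]\to[0,u(0)]$ extends to a conjugator from $t$ to $u$, and similarly for $v$. So we may assume that $u=v=t$ and that the tuples lie in $\widetilde T$. We include $f_0=g_0=t$ as an entry and put $A=\langle\bff\rangle$. If $h$ is a conjugator, then so is $th$.

We search in parallel for one of the following:
\begin{itemize}
\item[(a)] a rational point whose $A$-orbit is finite modulo $1$;
\item[(b)] an element $w(\bff)$ with fixed points, a component $I$ of $\R\smallsetminus\Fix(w(\bff))$, and finitely many $A$-translates of $I$ that cover $[0,1]$.
\end{itemize}

We check first that the search ends. If $A$ has a finite orbit on $\R/\Z$, then a subgroup of finite index has a fixed point there. This subgroup is finitely generated, so it has a rational fixed point, and (a) holds.

Otherwise the action on $\R/\Z$ has a unique minimal set, which lies in the closure of every orbit, see \cite{Ghys}. Let $\Lambda\subseteq\R$ be its preimage. Suppose that each element of $A$ with a fixed point acts trivially on $\Lambda$. Then the group induced by $A$ on $\Lambda$ is Archimedean ordered, and so it is abelian by H\"older's theorem. Modulo $\langle t\rangle$ it is a torsion group, because rotation numbers are rational. It is therefore finite modulo $\langle t\rangle$, a contradiction. Hence some $I$ as in (b) meets $\Lambda$. Every orbit then meets $I$, and (b) follows by compactness.

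\smallskip\noindent
{\it Case} (b). Let $x$ be the left end point of $I$. Up to a power of $t$, a conjugator $h$ takes $x$ to one of finitely many points of $\partial\Fix(w(\bfg))$. Each choice determines $h$ on the orbit of $x$, which meets $I$. By Lemma \ref{stair}(2) there are finitely many possibilities for $h$ on $I$, and hence on $[0,1]$. We test the resulting elements of $\widetilde T$.

\smallskip\noindent
{\it Case} (a). The orbit is ordered like $\Z$, and $A$ acts on it by shifts. Let $f_i$ shift it by $n_i$, and put $n=n_0>0$. Find a word $w$ such that $a=w(\bff)$ shifts it by $1$, and put $b=w(\bfg)$. For $j\in\Z$ define
$$k_{ij}=a^{-j}(f_ia^{-n_i})a^j,\qquad k'_{ij}=b^{-j}(g_ib^{-n_i})b^j.$$
A map conjugates $\bff$ to $\bfg$ if and only if it conjugates $a$ to $b$ and each $k_{ij}$ to $k'_{ij}$. Since $a^n=k_{00}^{-1}t$ and $t$ is central, we have
$$k_{i,j+n}=k_{0j}\,k_{ij}\,k_{0j}^{-1}.$$
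The same identity holds for the $k'_{ij}$. So each family is generated by its members with $0\le j<n$, through the same words.

If all $k_{ij}$ are trivial, all $k'_{ij}$ must be trivial too. In that case $a^n=b^n=t$, so $a$ and $b$ move every point to the right, and a conjugator from $a$ to $b$ exists.

Otherwise the common fixed set of the $k_{ij}$ is a non-empty proper subset of $\R$, invariant under $a$. Choose a point $z$ in its boundary. Up to a power of $t$, a conjugator takes $z$ to one of finitely many boundary points $z'$ of the common fixed set of the $k'_{ij}$. This set is invariant under $b$, and $b^n(z')=z'+1$, so $b$ moves every point to the right.

Conjugators with $h(z)=z'$ correspond, by equivariant extension, to those conjugators $[z,a(z)]\to[z',b(z')]$ between the finite tuples $(k_{ij})$ and $(k'_{ij})$, $0\le j<n$, whose extension satisfies the gluing condition at $a(z)$. That condition is either vacuous or a linear equation in the two end exponents. Lemma \ref{interval} decides whether such a conjugator exists.
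\end{proof}

\section{Periods of conjugators}\label{sec:periods}

Conjugate elements of $\cP$ have the same rate. We begin with rate $1$.

\begin{lemma}\label{rateone}
Let $u,v\in\cP$ have period $(p,p)$ and move every point to the right. One can compute positive multiples $a,b$ of $p$ such that every conjugator $h\in\cP$ from $u$ to $v$ has period $(a,b)$.
\end{lemma}

\begin{proof}
Rotation numbers on $\R/p\Z$ are rational. So we can find $k\ge1$ and positive $a,b\in p\Z$ such that $u_0=u^kt^{-a}$ and $v_0=v^kt^{-b}$ have fixed points. Then $u^{kN}(x)=x+Na+O(1)$ and $v^{kN}(x)=x+Nb+O(1)$, and it follows that $h$ has rate $b/a$. Thus $h$ has period $(Na,Nb)$ for some $N$, and
$$(hu_0h^{-1})^N=v_0^N.$$
The maps $hu_0h^{-1}$ and $v_0$ have the same fixed set as $v_0^N$. On each complementary interval they commute with $v_0^N$ and have the same exponent at the left end point. By Lemma \ref{stair}(1) they are equal. Since $hu^kh^{-1}=v^k$, we obtain $ht^ah^{-1}=t^b$.
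\end{proof}

From now until the end of the proof of Theorem C, the maps $u,v\in\cP$ have rate
$$\lambda=m/n>1,\qquad \gcd(m,n)=1,$$
and $(p,\lambda p)$ is a period of both. Their fixed sets are compact and non-empty. Let $x_0$ and $y_0$ be their greatest fixed points.

\begin{lemma}\label{period}
If a conjugator $h\in\cP$ from $u$ to $v$ has rate $b/a$, where $a$ and $b$ are positive integers, then it has period $(pa,pb)$.
\end{lemma}

\begin{proof}
Put $h^{(j)}=t^{-pbj}\,h\,t^{paj}$. The integers $j$ with $h^{(j)}=h$ form a subgroup $e\Z$ with $e>0$, and $h^{(j)}$ depends only on $j$ modulo $e$. We have to show that $e=1$.

The periodicity of $u$ and $v$ gives
$$v\,h^{(nj)}\,u^{-1}=h^{(mj)}.$$
So $e$ divides $nj$ if and only if it divides $mj$. Hence $\gcd(e,n)=\gcd(e,m)$, and both are $1$. Choose $k\ge1$ with $m^k\equiv n^k\pmod e$. Then
$$v^kh^{(n^k)}u^{-k}=h^{(m^k)}=h^{(n^k)}.$$
Therefore $z=h^{-1}h^{(n^k)}$ commutes with $u^k$. In particular $z$ fixes $x_0$. Note that $z$ has rate $1$.

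The right-hand exponent of $u^k$ at $x_0$ is not zero, so some $z^iu^{kj}$ with $i>0$ has right-hand exponent zero there. By Lemma \ref{stair}(1) this element is the identity on $[x_0,\infty)$, and hence on $\R$. Comparing rates gives $j=0$. Thus $z^i=1$, and $z=1$ because $z$ is increasing. So $e$ divides $n^k$, and $e=1$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

It remains to bound the rate of a conjugator $h\in\cP$. After multiplying $h$ by a power of $v$ we may assume that its rate $c$ satisfies $1\le c<\lambda$. We then call $h$ \emph{normalised}.

\subsection{Linear coordinates}

We use the standard semiconjugacies to the dilation by $\lambda$, compare \cite[Section 2.4]{KH}:
$$\Phi=\lim_{k\to\infty}\lambda^{-k}u^k,\qquad \Psi=\lim_{k\to\infty}\lambda^{-k}v^k.$$
The functions $u(x)-\lambda x$ and $v(x)-\lambda x$ are periodic. Summing a geometric series, we can compute an integer $E\ge1$ such that
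\begin{equation}\label{approx}
|\Phi-\lambda^{-k}u^k|\le E\lambda^{-k},\qquad |\Psi-\lambda^{-k}v^k|\le E\lambda^{-k}\qquad(k\ge0).
\end{equation}
The functions $\Phi$ and $\Psi$ are continuous and non-decreasing, but they need not be injective. They satisfy $\Phi u=\lambda\Phi$ and $\Psi v=\lambda\Psi$.

If $N\in pn^k\Z$, then $u^k(x+N)=u^k(x)+\lambda^kN$. Hence
\begin{equation}\label{almost}
|\Phi(x+N)-\Phi(x)-N|\le2E\lambda^{-k}\qquad(N\in pn^k\Z),
\end{equation}
and the same holds for $\Psi$. For a normalised conjugator $h$ of rate $c$ we have $\Psi h=\lim\lambda^{-k}hu^k$. Using \eqref{approx} with $k=0$, we get
\begin{equation}\label{linear}
\Psi h=c\,\Phi,\qquad |h(x)-cx|\le(1+\lambda)E.
\end{equation}

\subsection{Counting break points}

For $f\in\cP$ and a bounded interval $I$, let $V(f,I)$ be the sum, over all $x\in I$, of the absolute value of the jump of the exponent of $f$ at $x$. Then
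$$V(fg,I)\le V(f,gI)+V(g,I),\qquad V(f^{-1},fI)=V(f,I).$$
If $f$ has period $(p',q')$, put $\nu(f)=V(f,[0,p'))/p'$.

Counted with their jumps, the images under $u^j$ of the break points of $f$ have density $\nu(f)\lambda^{-j}$ in $\R$. Each point lies in at most $|I|+1$ integer translates of $I$. So for any periodic set $S\subseteq\Z$ of density $\sigma>0$ we have
\begin{equation}\label{mean}
\operatorname*{mean}_{N\in S}\,V\big(f,u^{-j}(I+N)\big)\le\frac{(|I|+1)\,\nu(f)}{\sigma\lambda^{j}}.
\end{equation}
The same holds with $v$ in place of $u$.

Put $\ell=(1+\lambda)E+3$ and
$$I_0=[-\ell,\ell],\qquad I_1=[-(1+\lambda)\ell,(1+\lambda)\ell].$$
Choose an integer
$$K\ge\frac{(p+1)(|I_1|+1)(\nu(u)+\nu(v))}{\lambda-1}.$$
Let $\cK$ be the set of increasing PL maps $\gamma:I_0\to\R$ with $\gamma(0)\in I_1$ that have at most $K$ break points and whose slopes are powers of $2$ in $[2^{-K}/\ell,\,2^K(1+\lambda)]$. The break points may be arbitrary real numbers. Thus $\cK$ is parametrised by finitely many compact rational polytopes, and it is compact in the uniform norm. Define
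$$\theta=\min_{1\le c\le\lambda}\ \max_{0\le\delta\le1}\ \min_{\gamma\in\cK}\ \max_{x\in I_0}\ \big|\Psi(\gamma(x))-c\,\Phi(x)-\delta\big|.$$
The number $\theta$ depends only on $u$, $v$ and the constants just chosen. It can be computed to any prescribed accuracy: replace $\Phi$ and $\Psi$ by the explicit Lipschitz approximations in \eqref{approx}, and replace the four compact sets by fine finite nets.

\begin{lemma}\label{denominator}
Given a rational $\varepsilon\in(0,1)$, one can compute a number $a_0$ with the following property. If some normalised conjugator has rate $b/a$, in lowest terms, with $a\ge a_0$, then $\theta\le2\varepsilon$.
\end{lemma}

\begin{proof}
Choose $k$ with $2(1+\lambda)E\lambda^{-k}\le\varepsilon$, and put $P=pn^k$. Next choose $j_0$ with $\lambda^{j_0}\ge2\lambda P^2/\varepsilon$, and put
$$L=Pm^{j_0},\qquad a_0=L/\varepsilon.$$
Let $h$ be a normalised conjugator of rate $c=b/a$ with $a\ge a_0$, and let $\delta\in[0,1]$. We shall find integers $N,M$ such that $\gamma=t^{-M}ht^N$ restricts to an element of $\cK$ and
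\begin{equation}\label{goal}
|\Psi\gamma-c\,\Phi-\delta|\le2\varepsilon.
\end{equation}

\smallskip\noindent
{\it Step 1: a set of pairs $(N,M)$.}
There are $m^{2j_0}$ pairs of residues modulo $L$ in which both residues are multiples of $P$. Fix one of them. As $(N,M)$ runs through the pairs of integers with these residues, $cN-M$ runs through a coset of $(L/a)\Z$. Since $\gcd(a,b)=1$, each value is taken exactly once modulo translation by $(La,Lb)$. Select
$$\rho=\lfloor\varepsilon a/L\rfloor\ge\frac{\varepsilon a}{2L}$$
of these values that lie in $[\delta,\delta+\varepsilon]$. Do this for each pair of residues, and let $\Omega$ be the set of all pairs $(N,M)$ that give a selected value for their residues.

By \eqref{almost} and \eqref{linear}, every pair in $\Omega$ satisfies
$$\big|\Psi(h(x+N)-M)-c\,\Phi(x)-(cN-M)\big|\le2(1+\lambda)E\lambda^{-k}\le\varepsilon.$$
So \eqref{goal} holds for all pairs in $\Omega$. Moreover \eqref{linear} gives
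\begin{equation}\label{range}
|h(x+N)-M-cx|\le\ell-1.
\end{equation}
In particular $h(I_0+N)\subseteq I_1+M$.

Both coordinate projections are injective on $\Omega$, because $\varepsilon<1\le c$. Their images are periodic subsets of $\Z$, of densities $\rho m^{2j_0}/(La)$ and $\rho m^{2j_0}/(Lb)$. Both densities are at least
\begin{equation}\label{density}
\frac{\varepsilon}{2\lambda P^2}\ge\lambda^{-j_0}.
\end{equation}
By construction each coordinate is uniformly distributed over the multiples of $P$ modulo $L$. Since $\gcd(m,n)=1$, it is also uniformly distributed over the multiples of $p$ modulo $pm^{j}$, for every $j\le j_0$.

\smallskip\noindent
{\it Step 2: a pair with few break points.}
For $i\ge1$ and $(N,M)\in\Omega$, the identity $h=v^ihu^{-i}$ gives
\begin{align*}
V(h,I_0+N)\le{}&\sum_{j=1}^{i}V\big(u,u^{-j}(I_0+N)\big)+\sum_{j=1}^{i}V\big(v,v^{-j}(I_1+M)\big)\\
&+V\big(h,u^{-i}(I_0+N)\big).
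\end{align*}
We take the mean over $\Omega$. By \eqref{mean}, the mean of the last term tends to $0$ as $i\to\infty$.

Put $W=(|I_1|+1)(\nu(u)+\nu(v))$. The two terms with index $j$ are periodic, of period $pm^j$, as functions of $N$ and $M$ respectively. So for $j\le j_0$ their means over $\Omega$ equal their means over $p\Z$, and by \eqref{mean} these add up to at most $pW\lambda^{-j}$. For $j>j_0$, \eqref{mean} and \eqref{density} give the bound $W\lambda^{j_0-j}$. Therefore
$$\operatorname*{mean}_{(N,M)\in\Omega}\,V(h,I_0+N)\le\frac{(p+1)W}{\lambda-1}\le K.$$

Choose a pair with $V(h,I_0+N)\le K$, and let $\gamma=t^{-M}ht^N$. On $I_0$ this map has at most $K$ break points, and any two of its exponents differ by at most $K$. By \eqref{range} we have $\gamma(0)\in I_1$, and the average slope of $\gamma$ on $I_0$ lies between $1/\ell$ and $1+\lambda$. So $\gamma$ restricts to an element of $\cK$. As $\delta$ was arbitrary, $\theta\le2\varepsilon$.
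\end{proof}

\subsection{The case $\theta=0$}

We call a PL map \emph{rational} if its break points and the coefficients of its pieces are rational.

\begin{lemma}\label{degenerate}
If $\theta=0$, then $\lambda$ is a power of $2$, and $\Phi$ and $\Psi$ are rational PL homeomorphisms that commute with $t^p$.
\end{lemma}

\begin{proof}
There are $c\in[1,\lambda]$ and, for each $\delta\in[0,1]$, a map $\gamma_\delta\in\cK$ such that
$$\Psi\gamma_\delta=c\,\Phi+\delta\quad\hbox{on } I_0.$$
For $|y|\le1$ the fibre $\Phi^{-1}(y)$ lies in the interior of $I_0$, so $\gamma_\delta$ maps it onto $\Psi^{-1}(cy+\delta)$. Only countably many fibres of $\Psi$ contain more than one point. By varying $\delta$ we see that $\Phi^{-1}(y)$ is a point for every $|y|\le1$. Consequently all the fibres $\Psi^{-1}(cy+\delta)$ are points as well. We obtain continuous, strictly increasing inverse functions $\varphi$ on $[-1,1]$ and $\psi$ on $[-c,c+1]$, with
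$$\psi(cy+\delta)=\gamma_\delta(\varphi(y)).$$

By Lebesgue's theorem on monotone functions, $\psi$ has a finite derivative at some $z\in(\frac12,1)$. For $0\le y\le1/(2c)$ take $\delta=z-cy$. The last identity shows that $\varphi$ has a right-hand derivative at $y$, equal to $c\,\psi'(z)$ times a power of $2$. A continuous function whose right-hand derivative vanishes throughout an interval is constant there. Hence $\psi'(z)\neq0$, and $\varphi$ has a finite right-hand derivative $\kappa>0$ at $0$.

All fixed points of $u$ lie in $\Phi^{-1}(0)$, so $\varphi(0)=x_0$. For small $y\ge0$ we have $\varphi(\lambda y)=u(\varphi(y))$. Differentiating at $0$ shows that $\lambda$ is the right-hand slope of $u$ at $x_0$. So $\lambda$ is a power of $2$. For small $y>0$ it also follows that
$$\varphi(y)-x_0=\lambda^k\big(\varphi(\lambda^{-k}y)-x_0\big)\longrightarrow\kappa y\qquad(k\to\infty).$$
Thus $\Phi$ is affine, of slope $1/\kappa$, just to the right of $x_0$.

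Since $\Phi=\lambda^k\Phi u^{-k}$, the map $\Phi$ is PL on $[x_0,\infty)$, with rational break points and slopes in $\kappa^{-1}2^{\Z}$. As $n=1$, letting $k\to\infty$ in \eqref{almost} shows that $\Phi$ commutes with $t^p$. The equations $\Phi(x_0)=0$ and $\Phi(x_0+p)=p$ now force $\kappa$ to be rational. This proves the statement for $\Phi$.

Finally $\Psi\gamma_0=c\,\Phi$, so $\Psi$ is affine and non-constant just to the right of $y_0$. The argument of the previous paragraph therefore applies to $\Psi$.
\end{proof}

\begin{proposition}\label{rates}
One can compute a finite set of rationals that contains the rate of every normalised conjugator from $u$ to $v$.
\end{proposition}

\begin{proof}
We run two procedures in parallel.

The first approximates $\theta$ until it finds a rational $\varepsilon\in(0,1)$ with $2\varepsilon<\theta$. If it stops, Lemma \ref{denominator} bounds the denominator of the rate. This leaves finitely many values in $[1,\lambda)$.

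The second searches for increasing rational PL homeomorphisms $\Phi_1$ and $\Psi_1$ that commute with $t^p$ and satisfy $\Phi_1u=\lambda\Phi_1$ and $\Psi_1v=\lambda\Psi_1$. These equations can be checked on one period. Suppose that it stops. Since $\Phi_1(x)-x$ is bounded, we have $\Phi_1=\lambda^{-k}\Phi_1u^k\to\Phi$. So $\Phi_1=\Phi$, and likewise $\Psi_1=\Psi$. By \eqref{linear}, the rate is a power of $2$ times the quotient of a slope of $\Psi$ by a slope of $\Phi$. This again leaves finitely many values in $[1,\lambda)$.

If $\theta>0$ the first procedure stops. If $\theta=0$ the second stops, by Lemma \ref{degenerate}.
\end{proof}

\begin{proof}[Proof of Theorem C]
After inverting $u$ and $v$ we may assume that $\lambda>1$. It suffices to list the normalised conjugators. Proposition \ref{rates} gives finitely many possible rates $b/a$. By Lemma \ref{period}, a conjugator of this rate has period $(pa,pb)$. It takes $x_0$ to $y_0$, and therefore takes $x_0+pa$ to $y_0+pb$. Lemma \ref{stair}(2) leaves finitely many possibilities for its restriction to $[x_0,x_0+pa]$. We extend each of them periodically and test whether the result is a conjugator.
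\end{proof}

We shall use Lemma \ref{rateone} and Theorem C through the following consequence. Conjugating by $r$ gives the corresponding statement at $-\infty$.

\begin{corollary}\label{test}
Let $f,g\in\cC^+$ have no fixed points near $+\infty$. Let $h$ be a conjugator from $f$ to $g$, defined on a given ray $[z,\infty)$ or on $\R$, that can be computed on compact intervals. Then one can decide whether $h$ has a period near $+\infty$, and whether it has period $(1,1)$ there.
\end{corollary}

\begin{proof}
After inverting, we may assume that $f$ and $g$ move points to the right near $+\infty$. Put $u=f_+$ and $v=g_+$. Choose a rational $x$ such that $f=u$ on $[x,\infty)$ and $g=v$ on $[h(x),\infty)$, and such that $f$ and $g$ have no fixed points on these rays.

Suppose that $h$ agrees near $+\infty$ with some $\hat h\in\cP$. Then $\hat hu=v\hat h$. For $x'\ge x$ and large $i$ we get
$$v^ih(x')=hu^i(x')=\hat hu^i(x')=v^i\hat h(x'),$$
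so $h=\hat h$ on $[x,\infty)$. Conversely, a conjugator $\hat h\in\cP$ from $u$ to $v$ that agrees with $h$ on $[x,u(x)]$ agrees with it on $[x,\infty)$. It is therefore enough to produce finitely many candidates for $\hat h$.

The maps $u$ and $v$ must have the same rate. If it is $1$, Lemma \ref{rateone} gives a period $(a,b)$ for $\hat h$, and $\hat h$ is determined by the restriction of $h$ to $[x,x+a]$. Otherwise $\hat h=v^ih_j$ as in Theorem C. For each $j$ the equation $v^ih_j(x)=h(x)$ has at most one solution $i$, and it can be found as in Lemma \ref{stair}(2). Once $\hat h$ is known, we can check whether it commutes with $t$.
\end{proof}

\section{Elements with fixed points}\label{sec:fixed}

From now on $\cG$ denotes either $\cA$ or $\cC$. A conjugator between closed intervals is \emph{admissible} if it has a period near each infinite end of its domain. When $\cG=\cA$ we require this period to be $(1,1)$. Admissibility is not affected by composing with integer translations.

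We first describe the sets $R$ of Section \ref{sec:tuples} along a chain of non-dyadic fixed points.

\begin{lemma}\label{diagonal}
Let $f\in\cC^+$, and let $J$ be a compact interval whose end points lie in $\partial\Fix(f)$. Suppose that $J\cap\partial\Fix(f)$ contains no point of $\D$, and that $f$ has the same exponent at the two end points. Then, for any $g$ and $J'$, the set $R(f|_J,g|_{J'})$ is empty or has the form
$$\{(s,s+e)\mid s\in S\},$$
where $e\in\Z$ and $S$ is a coset of a subgroup of $\Z$.
\end{lemma}

\begin{proof}
The fixed points of $f$ in $J$ are isolated, and no dyadic map can break at any of them. By Lemma \ref{stair}(1), an element of the centraliser of $f|_J$ is determined by its exponent at the left end. The pairs of end exponents of the centraliser thus form a subgroup of $\Z^2$ that injects into the first factor. This subgroup contains the pair $(\mu,\mu)$ coming from $f$, and $\mu\neq0$. Hence it lies in the diagonal.
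\end{proof}

\begin{lemma}\label{ray}
Let $f,g\in\cG^+$ fix the rational points $z$ and $z'$ respectively. One can compute the set of exponents at $z$ of admissible conjugators $[z,\infty)\to[z',\infty)$ from $f$ to $g$. The same holds for left-hand rays.
\end{lemma}

\begin{proof}
Put $z_0=z$, and let $z_1<z_2<\cdots$ be the points of $\partial\Fix(f)$ in $(z,\infty)$. Define $z'_i$ similarly. A conjugator takes $z_i$ to $z'_i$. By Lemma \ref{interval} and the gluing condition, we may replace $z,z'$ by any pair $z_i,z'_i$.

If the sequences are finite, we pass to their last terms. If $f$ and $g$ are then trivial on the rays, the answer is $\Sigma(z,z')$. Otherwise they have no interior fixed points, and the conjugators are the maps $h_s$ of Lemma \ref{stair}. Now $h_s$ is admissible if and only if $h_{s+\mu}=gh_s$ is. So we apply Corollary \ref{test} to finitely many values of $s$.

Suppose that the sequences are infinite. Then $f$ and $g$ have rate $1$ at $+\infty$. After moving $z$ and $z'$, we can find positive integers $a,b,d$ such that on the two rays $f$ commutes with $t^a$, $g$ commutes with $t^b$, and
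$$z_{i+d}=z_i+a,\qquad z'_{i+d}=z'_i+b.$$
When $\cG=\cA$, the two sequences must eventually have the same number of terms per unit length, and we take $a=b=1$. We may also assume that either $z\in\D$ or no $z_i$ lies in $\D$. Compute the set $R$ for the intervals $[z,z+a]$ and $[z',z'+b]$. If it is empty, so is the answer.

If $z\in\D$, every conjugator between these intervals extends with period $(a,b)$. So the answer is the first projection of $R$.

Otherwise $R$ is as in Lemma \ref{diagonal}. A conjugator on the ray with exponent $s$ at $z$ has exponent $s+le$ at $z+la$. An admissible map has only finitely many slopes, so the answer is empty if $e\neq0$. If $e=0$, periodic extension satisfies the gluing condition, and the answer is $S$.
\end{proof}

\begin{proposition}\label{withfixed}
If $f,g\in\cG^+$ have fixed points, one can decide whether they are conjugate in $\cG^+$.
\end{proposition}

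\begin{proof}
We may assume that $f,g\ne1$. Then $Z=\partial\Fix(f)$ and $Z'=\partial\Fix(g)$ are non-empty. For given $z\in Z$ and $z'\in Z'$, Lemma \ref{ray} and the gluing condition decide whether some conjugator in $\cG^+$ takes $z$ to $z'$. This finishes the proof if $Z$ has a least or a greatest element.

Otherwise write $Z=(z_i)_{i\in\Z}$ and $Z'=(z'_i)_{i\in\Z}$ in increasing order. A conjugator shifts the indices by a constant, and we can test any single shift. We show how to test all sufficiently negative shifts at once. Interchanging $f$ and $g$ then deals with the sufficiently positive ones.

Choose indices $k,k'$ and positive integers $a,b,d$ such that
\begin{itemize}
\item $f$ commutes with $t^a$ on $[z_k,\infty)$, and $z_{i+d}=z_i+a$ for $i\ge k$;
\item $g$ commutes with $t^{-b}$ on $(-\infty,z'_{k'}]$, and $z'_{i-d}=z'_i-b$ for $i\le k'$;
\item either $z_k\in\D$, or $z_i\notin\D$ for all $i\ge k$.
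\end{itemize}
Fix $j$ with $k'-d<j\le k'$. We ask whether there are $l\ge2$ and a conjugator $h\in\cG^+$ with $h(z_k)=z'_{j-ld}$. Cut $\R$ at $z_k,z_{k+d},\dots,z_{k+ld}$. Up to integer translations, such an $h$ consists of
\begin{itemize}
\item an admissible conjugator $(-\infty,z_k]\to(-\infty,z'_j]$;
\item $l$ conjugators $[z_k,z_{k+d}]\to[z'_{j-d},z'_j]$;
\item an admissible conjugator $[z_k,\infty)\to[z'_j,\infty)$.
\end{itemize}
The corresponding sets of exponents $S_-$, $R$ and $S_+$ can be computed, and they do not depend on $l$. All three must be non-empty. If $z_k\in\D$, this is also sufficient.

Otherwise $R$ is as in Lemma \ref{diagonal}. The gluing conditions then ask for an integer $s$ with
$$s\in S_-,\qquad s,s+e,\dots,s+(l-1)e\in S,\qquad s+le\in S_+.$$
As $S$ is a coset and $l\ge2$, the middle condition is equivalent to $s,s+e\in S$. We are left with linear equations and congruences in $s$ and $l$, and we can decide whether they have a solution with $l\ge2$.
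\end{proof}

\section{Proof of Theorem A and Theorem B}\label{sec:AB}

Two kinds of elements remain: increasing maps without fixed points, and decreasing maps.

\begin{proposition}\label{nofixed}
If $f,g\in\cG^+$ have no fixed points, one can decide whether they are conjugate in $\cG^+$.
\end{proposition}

\begin{proof}
The two maps must move points in the same direction and must have the same rate at each end. After inverting, we may assume that they move points to the right.

Suppose first that both rates are $1$. If $\cG=\cA$, put $(a_\pm,b_\pm)=(1,1)$. If $\cG=\cC$, let $(a_\pm,b_\pm)$ be given by Lemma \ref{rateone}, applied to $f_\pm$ and $g_\pm$. In either case, a conjugator from $f$ to $g$ lies in $\cG^+$ if and only if it has period $(a_\pm,b_\pm)$ near $\pm\infty$ for both signs.

There is a unique dyadic homeomorphism $\tau_+$ of $\R$ that commutes with $f$ and equals $t^{a_+}$ near $+\infty$. On a compact interval it is $f^{-i}t^{a_+}f^i$ for large $i$. Define $\tau_-$ similarly at $-\infty$, and define $\sigma_\pm$ from $g$ and $b_\pm$ in the same way.

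Let $h$ be a conjugator from $f$ to $g$. Then $h\tau_+$ and $\sigma_+h$ are also conjugators from $f$ to $g$, so they are equal as soon as they agree near $+\infty$. Thus $h$ has period $(a_+,b_+)$ near $+\infty$ if and only if $h\tau_+=\sigma_+h$. The same holds at $-\infty$. Hence $f$ and $g$ are conjugate in $\cG^+$ exactly when there is a conjugator from $(f,\tau_-,\tau_+)$ to $(g,\sigma_-,\sigma_+)$. Proposition \ref{circle} decides this.

Now suppose that one of the rates is not $1$, so that $\cG=\cC$. Replacing $f,g$ by $rf^{-1}r,rg^{-1}r$ if necessary, we may assume that it is the rate at $+\infty$. Let $x_0$ and $y_0$ be the greatest fixed points of $f_+$ and $g_+$. If $h\in\cC^+$ conjugates $f$ to $g$, then on $[x_0,\infty)$ the map $h_+$ is one of the conjugators $h_s$ from $f_+$ to $g_+$ given by Lemma \ref{stair}. Multiplying $h$ by a power of $g$, we may assume that $0\le s<|\mu|$.

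For each such $s\in\Sigma(x_0,y_0)$, exactly one conjugator from $f$ to $g$ on $\R$ agrees with $h_s$ near $+\infty$. On a compact interval it is $g^{-i}h_sf^i$ for large $i$. We apply Corollary \ref{test} to it at both ends.
\end{proof}

The next lemma is the halving argument of \cite[Sections 4 and 7]{KMN}, stated for maps that need not be involutions. See also \cite{BMV}.

\begin{lemma}\label{decreasing}
Let $f,g\in\cG$ be decreasing, with fixed points $z$ and $z'$. They are conjugate by an element of $\cG^+$ if and only if both of the following hold:
\begin{itemize}
\item[(1)] there is an admissible conjugator $k:[z,\infty)\to[z',\infty)$ from $f^2$ to $g^2$;
\item[(2)] either $z,z'\in\D$, or $z,z'\notin\D$ and the slope of $f$ at $z$ equals that of $g$ at $z'$.
\end{itemize}
\end{lemma}

\begin{proof}
A conjugator takes $z$ to $z'$, and it is affine near $z$ if $z\notin\D$. So the conditions are necessary.

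Conversely, define $h=k$ on $[z,\infty)$ and $h=gkf^{-1}$ on $(-\infty,z]$. Condition (2) gives the gluing condition at $z$, and $h$ is admissible at both ends. So $h\in\cG^+$. For $x\ge z$ we have $hf(x)=gk(x)=gh(x)$. For $x=f(y)$ with $y\ge z$ we have
$$hf(x)=kf^2(y)=g^2k(y)=gh(x).$$
Hence $hf=gh$.
\end{proof}

\begin{proof}[Proof of Theorem A and Theorem B]
By Theorem \ref{models} we may work in $\cG=\cA$ or $\cG=\cC$. For Theorem A, a word in a fixed finite generating set is first evaluated as an element of $\cA$.

Two elements $f,g$ are conjugate in $\cG$ if and only if an element of $\cG^+$ conjugates $f$ to $g$ or to $rgr$. So it suffices to decide conjugacy by elements of $\cG^+$. Such conjugation preserves each of three classes: increasing maps with fixed points, increasing maps without fixed points, and decreasing maps. We can tell to which class a given element belongs.

The first class is treated in Proposition \ref{withfixed} and the second in Proposition \ref{nofixed}. For the third we use Lemma \ref{decreasing}. The points $z$ and $z'$ are rational, condition (1) is decided by Lemma \ref{ray}, and condition (2) is checked directly.
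\end{proof}

\end{document}
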